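# Random Updates Make One-Way Cellular Automata Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-way asynchronous cellular automaton (ACA), a cell can never learn whether its state has been read. Baburin, Cook, Grötschla, Plesner and Wattenhofer showed that an adversarial schedule reduces such automata to finite-state machines. They asked what remains possible when each cell updates independently with probability $\alpha$. We show that these automata are universal. Up to a translation, they can reproduce the entire infinite evolution of any synchronous first-neighbor automaton, with arbitrarily small total error probability and without knowing $\alpha$. Simulating $t$ steps takes time $O(t\log t/\alpha)$. The construction works on a blank background for finite inputs, and on a fixed sparse background for arbitrary bi-infinite inputs. Neither cost can be removed: every simulation that preserves update histories needs the logarithmic factor, and halting becomes decidable if false halts must have probability zero.

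## 1 Introduction

A cellular automaton (CA) is local in every respect but one: all of its cells obey the same clock. The standard way to dispense with this clock is due to Nakamura [14]. A cell postpones its next step until its neighbors have caught up, so nothing is overwritten while it is still needed. This works under every fair schedule, and under random schedules it costs only a constant factor in time [3, 9]. The same principle underlies recent asynchronous architectures [8].

Waiting for a reader requires hearing from it. In a *one-way* automaton, cell $x$ sees only itself and cell $x-1$, so no acknowledgement is possible. This is harmless for synchronous automata, which can compute in a moving frame. Under adversarial updating it is fatal, as Baburin et al. [2] proved. Between these cases lies *$\alpha$-asynchronous* updating [5], in which every cell updates at every step with probability $\alpha$. Determining its power is Open question 2 of [2].

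Randomness does not obviously help. Every cell eventually sleeps for arbitrarily long stretches, while its left neighbor continues to write. Successive signals drift towards each other like random walks, and information is lost when they meet. A cell has finitely many states, so it cannot use ever longer timeouts. For $\alpha$ very close to $1$, missed updates can be treated as faults in Gács's reliable automaton [7], but this does not cover general $\alpha$.

| Neighborhood | Schedule | Power |
|---|---|---|
| symmetric | adversarial | universal [14] |
| symmetric | random | universal, constant slowdown [3, 9] |
| one-way | adversarial | finite-state [2] |
| one-way | random, no false halts | **halting is decidable** |
| one-way | random, error $2^{-k}$ | **universal, slowdown $\Theta(\log t)$** |

*Table 1. New results are in bold. The lower bound on the slowdown concerns simulations that preserve update histories.*

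**Our contributions.** We answer the question of [2] for every $\alpha$ and determine the cost of the missing feedback.

- In Sections 3 and 4 we build a finite-state one-way synchronizer. With high probability, it sends $N$ signals across $\Theta(N)$ cells, at intervals of $O(\log N/\alpha)$, without a collision.
- In Section 5 we simulate synchronous automata on arbitrary bi-infinite configurations with logarithmic slowdown (Theorem 9).
- In Section 6 we do the same from finite configurations (Theorem 10). This gives one automaton that is Turing universal for all $\alpha$.
- In Section 7 we prove the matching lower bound (Theorem 12) and show that a positive error probability is necessary (Theorem 13).

Two ideas have precedents elsewhere. Soloveichik, Cook, Winfree and Bruck [16] made stochastic reaction networks universal by slowing a clock until the error probabilities became summable. They also showed that error cannot be avoided in their model. Keeping neighboring pulses aligned by local corrections is the subject of gradient clock synchronization [11] and of pulse-forwarding grids [12, 13]. Here the corrections must be computed by cells of constant size that have no timers. Our main tool is a race between two signals that averages consecutive time gaps exactly, up to a martingale and a telescoping remainder.

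## 2 Background

**Definition 1 ($\alpha$-Asynchronous Evolution).** A one-way ACA has a finite state set $S$ and a rule $f\colon S^2\to S$. Fix $0<\alpha\le1$. Let the variables $U(x,u)$, for $x\in\mathbb Z$ and $u\geq1$, be independent, equal to $1$ with probability $\alpha$ and to $0$ otherwise. Then
$$c_u(x)=\begin{cases}f(c_{u-1}(x-1),c_{u-1}(x))&\text{if }U(x,u)=1,\\ c_{u-1}(x)&\text{otherwise.}\end{cases}$$

As in [2], the simulated automaton is the *guest* and the simulating automaton is the *host*. We use $t$ for guest time and $u$ for host time. The *update history* of a cell is its sequence of values with consecutive repetitions removed.

**Definition 2 (Reproduction).** Let $G\colon Q^{\mathbb Z}\to Q^{\mathbb Z}$ be a synchronous CA and $\pi\colon S\to Q$ a map. A host run $(c_u)$ *reproduces the orbit of $c$ with deadline $T$* if the following holds for every cell $x$. The sequences $(\pi(c_u(x)))_u$ and $(G^t(c)(x))_t$ have the same update history, and a change made by the guest at step $t$ is made by the host by time $T(x,t)$.

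This requires correctness at all cells and all times together. If the guest has a track that flips at every step, then the histories are exactly the columns of its space-time diagram.

We call a guest *right-moving* if its neighborhood is contained in $\{-3,-2,-1,0\}$. This includes all one-way CAs. It also includes $\sigma^2\circ A$ for every first-neighbor CA $A$, where $\sigma$ is the right shift.

We use three classical results.

- **Freedman's inequality [6].** Suppose a martingale $X$ starts at $0$, has increments bounded in absolute value by $b$, and has total conditional variance at most $v$. Then $\Pr[\sup|X|\ge z]\le2\exp(-z^2/(2v+2bz/3))$.
- **Erdős's inequality [4].** A sum of at least $M$ nonzero integers with independent fair signs takes any given value with probability at most $M^{-1/2}$.
- **Higman's lemma [10].** Over a finite alphabet, every increasing sequence of languages closed under inserting letters is eventually constant.

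## 3 Sweeping Modules

A *sweep* is one left-to-right pass of a fixed finite-state transducer, which rewrites the data in each cell of a window. One sweep can perform one step of a right-moving guest, by remembering the last three old symbols. A *module* is a device that performs many sweeps in a pipeline.

Put $\varepsilon=1/100$. Let $D\ge100$ and then $K$ be sufficiently large absolute constants. Given $k\ge1$, call $p\ge2$ *admissible* if $D^p\ge K(p+k)$. For such $p$, let $m$ be least with $D^m\ge K(p+k)$, and set
$$N=D^p,\qquad J=10N,\qquad B=D^m.$$
Thus $m\le p$ and $B=\Theta(p+k)$. The local rule will not depend on $p$, $k$ or $\alpha$.

The initial pattern of a module is its *header*. It consists of $m$ *clock cells* at positions $-m+1,\dots,0$, and flags at positions $m$ and $p+1$. We call the first clock cell the *ticker*, the last one the *tap*, and cell $p+1$ the *gate*. All cells outside the clock are initially *off*. Except for the ticker, a cell whose left neighbor is off does nothing.

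**The clock.** A clock cell holds a digit modulo $D$ and two bits, *in* and *out*, all initially zero. The ticker increments its digit at every update. Any other clock cell does so when its *in* bit differs from its left neighbor's *out* bit, which it then copies. When a digit returns to zero, the cell *fires* by flipping its *out* bit.

A cell that sleeps through two firings of its neighbor misses both. The clock is accurate nevertheless.

**Lemma 3 (Clock).** *Let $u_1<u_2<\cdots$ be the firing times of the tap, and let $u_0=0$. Except with probability $J^{O(1)}e^{-\Omega(B)}$, uniformly in $\alpha$,*
$$0.9B\le\alpha(u_j-u_{j-1})\le1.1B\qquad(1\le j\le J+1).$$

The proof is in the appendix.

**Waves.** Each firing of the tap launches a *wave*. The wave passes through the cells that are on, switches on the first cell that is off, and ends there. Thus wave $j$ should end at cell $j$.

A cell $x\geq1$ that is on holds:

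- bits *in*, *out*, *open*, *busy* and *head*;
- a *charge* $h\in\{0,1,2,3\}$ and a *remainder* $\kappa\in\{0,1\}$;
- a digit and a message, described below.

The tap becomes open when it first fires. It always shows remainder $0$ and a fixed initial message.

To *complete* a wave, a cell copies its left neighbor's *out* bit into *in*, flips its own *out* bit, becomes open and not busy, and processes the left neighbor's message. An update of cell $x$ executes the first applicable rule among the following.

1. If $x$ is off and its left neighbor is open, it switches on with all registers zero, copies the neighbor's *out* bit into *in*, and processes the message. It does not become open.
2. If $x$ is busy, it completes the wave.
3. If $x$ is on and its *in* bit differs from the neighbor's *out* bit, it collects the *credit* $e=\min(h,2)$ and resets $h$ to $0$. It determines a *cost* in $\{1,2\}$ and its new remainder from
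$$2\cdot\mathrm{cost}+\kappa=4-e+\kappa_{\rm left}.\tag{1}$$
It completes the wave at once if the cost is $1$, and otherwise becomes busy.

At the end of every update, whether or not one of these rules applied, a cell that is on and has $h<3$ increments $h$ if it is a head or its left neighbor has charge $3$.

The charges form a slow *tail* that starts behind each wave at each head. The next wave spends one update per cell until it catches this tail, and two per cell afterwards. A wave that follows its predecessor closely is therefore slowed down sooner.

**Messages.** The digits of cells $1,2,\dots$ form a base-$D$ counter, least significant digit first. Each wave increments it, so wave $j$ finds the value $j-1$. The message carries the finite information needed for this and for three further tasks.

- *Placing heads.* A wave makes the cell it switches on a head exactly when all digits it found up to and including the first flag were zero. Thus cell $j$ is a head exactly when $B\mid j-1$. The cells $sB+1,\dots,(s+1)B$ form *station* $s$.
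- *Sweeping.* The waves that find the digit $9$ at the gate are $j=9N+t$, for $1\le t\le N$. These perform sweeps. They act on the cells to the right of the gate that were switched on by non-sweeping waves, namely the *window* $[p+2,9N]$. Sweep $t$ knows whether it is *late*, meaning $t>N/D$, because exactly these sweeps find a nonzero digit in cell $p$.
- *Stopping.* Wave $J$ changes the digit of the gate to $10$, and so knows that it is the *last* sweep. After completing it, the gate freezes. Subsequent waves cannot pass the gate and never touch any data.

**Proposition 4 (Module).** *There is an event of probability at least $1-2^{-p-k}$, depending only on the schedule, on which the following holds. The data in every window cell is rewritten exactly as in $N$ consecutive sweeps, and no other data changes. Moreover:*

1. *Cell $x\ge1$ is off before time $0.9xB/\alpha$, and no sweep starts before time $8NB/\alpha$.*
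2. *By time $20NB/\alpha$, waves $1,\dots,J$ have ended and the gate is frozen. The cells switched on are exactly $1,\dots,10N$.*
3. *The first late sweep ends before the last sweep starts.*

## 4 Keeping Waves Apart

Without correction, the gap between two waves would fluctuate by about $\sqrt N$ updates over the window. We have room for only $O(B)$. To prove Proposition 4, we study an *ideal process* driven by the same variables $U$, in which signals have names and cannot overwrite each other. A signal waits for one cell at a time and *consumes* that cell's updates.

- For $1\le j\le J$, put $w_j(0)=u_j$. For $x=1,\dots,j$, wave $j$ waits for cell $x$ after time $w_j(x-1)$. It completes that cell at the time $w_j(x)$ when it has consumed as many updates as the cost. The cost at $x=j$ is $1$. For $x<j$ it is given by (1), where $h$ is the number of updates of $x$ consumed by the tail of wave $j-1$ up to time $w_j(x-1)$.
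- At time $w_j(sB)$, for $sB<j$, wave $j$ releases a tail into station $s$. The tail consumes three updates of each cell in turn, and disappears at the end of the station. If $x\le j$ is the first cell of the station where wave $j+1$ finds $h<3$, the tail is instead *caught* and removed at time $w_{j+1}(x-1)$.

The property we need is
$$w_j(x)>w_{j-1}(\min(x+2,j-1))\qquad(2\le j\le J,\ 0\le x<j).\tag{2}$$

**Lemma 5 (Faithfulness).** *If (2) holds and $w_J(p+1)<u_{J+1}$, then the module processes waves $1,\dots,J$ at the times $w_j(x)$, with the intended messages.*

*Proof.* We use induction on time. By (2), when wave $j$ starts waiting for cell $x$, wave $j-1$ has finished with both $x$ and $x+1$. Hence no flip, remainder or message is overwritten before it is read.

It remains to check that the charge found in rule 3 is the ideal one. A tail starts together with its wave and needs three updates per cell, whereas the wave needs at most two. The tail therefore starts waiting for a cell no earlier than its wave does, and the reset of the charge precedes the tail's first increment.

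A head counts, up to three, all of its updates starting with the one that resets it. These are the updates its tail consumes. Any other cell counts while its left neighbor has charge $3$. That period begins when the tail fills the neighbor. It ends when the next wave completes the neighbor, since at charge $3$ this takes a single update. These are again exactly the updates the tail consumes. If the neighbor is never filled, both the real and the ideal charge are zero.

Finally, the gate freezes before the tap fires for the $(J+1)$-st time. Freezing affects only the tail of wave $J$, which none of these waves reads. ∎

The *deviation* of a signal in a station is the number of updates it has consumed there minus $\alpha$ times the number of steps it has waited there. We stop this quantity after $\lfloor5B/\alpha\rfloor$ steps of waiting. It is a martingale with increments at most $1$ and total conditional variance at most $5B$. By Freedman's inequality, except with probability $J^{O(1)}e^{-\Omega(B)}$,
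$$\text{all deviations always lie in }[-\varepsilon B,\varepsilon B].\tag{3}$$
A wave consumes at most $2B$ updates in a station. Under (3) it therefore spends at most $(2+\varepsilon)B/\alpha$ steps there, and does not reach the cutoff.

Let $X_{s,j}$ be the deviation of wave $j$ in station $s$, and $Z_{s,j}$ that of the tail of wave $j-1$. Let $\theta$ be the time at which this tail is caught, with $\theta=\infty$ if it is not. Define
$$g_{s,j}=\alpha\bigl(w_j(sB)-w_{j-1}(sB)\bigr),\qquad \xi_{s,j}=\tfrac12\bigl(X_{s,j}(\theta)-Z_{s,j}(\theta)\bigr)-X_{s,j}(\infty).$$
Write $\kappa_{s,j}$ for the remainder that wave $j$ leaves in cell $sB$, so that $\kappa_{0,j}=0$.

**Lemma 6 (One Station).** *Assume (3). Suppose that $sB+2\le j\le J$ and $B/2\le g_{s,j}\le3B/2$. Then (2) holds for this $j$ and for $sB\le x\le\min((s+1)B,j-1)$. If also $j>(s+1)B$, then*
$$\alpha\bigl(w_j((s+1)B)-w_j(sB)\bigr)=2B-\tfrac12g_{s,j}+\xi_{s,j}+\tfrac12(\kappa_{s,j}-\kappa_{s+1,j}).\tag{4}$$

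*Proof.* We omit the indices $s,j$. The wave is finished with the station within $4B/\alpha$ steps of the tail's release, so neither cutoff is relevant. Let $L(u)$ and $M(u)$ be the numbers of updates consumed in the station by the tail and the wave, respectively. Let $E$ be the total credit that the wave collects there.

Suppose the tail is caught after $y$ full cells, at a cell of charge $h\le2$. Then $L(\theta)=3y+h$ and $M(\theta)=y$. All later cells give no credit, so
$$E=2y+h=L(\theta)-M(\theta)=g+Z(\theta)-X(\theta).\tag{5}$$
If there is no catch, let $y$ be the number of cells where the wave collects credit. When it starts waiting for the last of them, $L\ge3y$ and $M=y-1$, so $E=2y\le L-M$. In both cases, (3) gives
$$E\le g+2\varepsilon B<2B.$$

By (1), the first $y$ cells cost at least $2y-E/2-1/2$ updates, provided $sB+y<j$. The wave therefore needs at least $(2y-g/2-2\varepsilon B-1/2)/\alpha$ steps to complete them. Its predecessor entered $g/\alpha$ steps earlier. It completes $y+2$ cells, or ends, within $(2y+4+2\varepsilon B)/\alpha$ steps. Since $g/2-4\varepsilon B-5>0$, inequality (2) follows.

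If $j>(s+1)B$, the wave collects credit in all $B$ cells, so $E<2B$ forces a catch. Summing (1), its total cost is $2B-E/2+(\kappa_{s,j}-\kappa_{s+1,j})/2$. Subtracting $X(\infty)$ and substituting (5) gives (4). ∎

Regard $g_s$, $\xi_s$ and $\kappa_s$ as sequences indexed by $j$. Put $(Pv)_j=(v_j+v_{j-1})/2$ and $(\nabla v)_j=v_j-v_{j-1}$. Subtracting (4) for two consecutive waves yields
$$g_{s+1}=Pg_s+\nabla\xi_s+\tfrac12\nabla(\kappa_s-\kappa_{s+1})\tag{6}$$
at the indices $j\ge(s+1)B+2$. Each station thus averages neighboring gaps. The errors enter only as differences, which repeated averaging suppresses.

**Lemma 7 (Smoothing).** *The coefficients of the operators $P^r\nabla$ have absolute value at most $1$. The sum of their squares, over all $r\ge0$, is at most $21$. The absolute values of the coefficients of $P^r\nabla^2$ sum to at most $8/(r+1)$.*

This is also proved in the appendix.

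**Lemma 8 (Stable Gaps).** *Except with probability $J^{O(1)}e^{-\Omega(B)}$, we have $|g_{s,j}-B|\le B/2$ whenever $sB+2\le j\le J$.*

*Proof.* For each such pair, let
$$Y_{s,j}=\sum_{r=0}^{s-1}(P^r\nabla\xi_{s-1-r})_j.$$
Each $\xi$ involves two signals. For each of at most $5B/\alpha$ steps $u$, a signal contributes a term $\gamma\,(U(x,u)-\alpha)$. Here $|\gamma|\le1$, and both $\gamma$ and $x$ are determined before step $u$.

Let $Y'_{s,j}$ be the same sum, omitting the terms at every pair $(x,u)$ for which more than two of its signals are waiting. This omission is also determined before step $u$. Revealing the relevant variables one at a time, in order of $u$, makes $Y'_{s,j}$ the final value of a martingale. By Lemma 7, its increments are at most $2$ and its total conditional variance is at most
$$2\cdot21\cdot2\cdot5B=420B.$$
The first factor comes from $(a+b)^2\le2(a^2+b^2)$. Outside an event of the stated probability, we may therefore assume (3), the conclusion of Lemma 3, and $|Y'_{s,j}|\le\varepsilon B$ for all pairs.

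We now use induction on $s$. The case $s=0$ is Lemma 3. For $s>0$, Lemma 6 applies in all earlier stations.

In those stations, no two waves wait for the same cell at the same step. The same is true of the tails occurring in $Y_{s,j}$, because such a tail of wave $i-1$ can wait for $x$ only during $(w_{i-1}(x-1),w_i(x-1)]$. Hence $Y_{s,j}=Y'_{s,j}$.

We can also iterate (6). Each step lowers $s$ by one and $j$ by at most one, so the indices stay in the valid range. Using $P^r-P^{r+1}=\frac12P^r\nabla$ and $\kappa_0=0$, we obtain
$$g_{s,j}=(P^sg_0)_j+Y_{s,j}-\tfrac12(\nabla\kappa_s)_j+\tfrac14\sum_{r=0}^{s-2}(P^r\nabla^2\kappa_{s-1-r})_j.$$
The first term is an average of clock gaps. By Lemma 7, the terms involving $\kappa$ contribute at most $3+2\ln J$ in absolute value. For sufficiently large $K$ it follows that
$$|g_{s,j}-B|\le0.1B+\varepsilon B+3+2\ln J\le B/2.\qquad∎$$

*Proof of Proposition 4.* Take the event on which (3) and the conclusions of Lemmas 3 and 8 hold. Since $\ln J=O(p)$ and $B\ge K(p+k)$, its complement has probability at most $2^{-p-k}$ for large $K$. Lemma 6 gives (2). Wave $J$ completes the gate within $(2p+2+\varepsilon B)/\alpha<0.9B/\alpha$ steps of its launch, so Lemma 5 applies.

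Launches are between $0.9B/\alpha$ and $1.1B/\alpha$ steps apart. By (3), each wave ends within $(21N+B)/\alpha$ steps of its launch. The three timing statements follow. ∎

## 5 Simulating Synchronous Automata

One module handles finitely many steps on finitely many cells. To reproduce an entire orbit we use an infinite sequence of modules. We write $N_p$ and $B_p$ for the parameters of module $p$.

**Theorem 9 (Simulation on Arbitrary Configurations).** *For every right-moving guest $G$ on $Q^{\mathbb Z}$ there are a one-way ACA, a finite alphabet $\Lambda$, an encoding $\iota\colon Q\times\Lambda\to S$ and a projection $\pi\colon S\to Q$ with the following property. For every $k\ge1$ there is a computable background $b_k\in\Lambda^{\mathbb Z}$, blank outside a set of density zero, such that for every $\alpha\in(0,1]$ the following holds with probability at least $1-2^{-k}$.*

*For all $c\in Q^{\mathbb Z}$, the run from $x\mapsto\iota(c(x),b_k(x))$ reproduces the orbit of $c$ with deadline*
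$$T(x,t)=O\!\left(\frac{r(\log r+k)}{\alpha}\right),\qquad r=t+|x|+k.$$

*Proof.* The idea is that each module recomputes a larger part of the space-time diagram from the input, and displays only the part that is new.

Each cell has three guest registers, called *input*, *work* and *display*, all initially equal to $c(x)$. The projection is the display. Each cell also has a bit *done*, initially zero, and two copies of the module registers.

For every admissible $p$, the background contains the header of module $p$ in copy $p\bmod2$, with its tap at $-5N_p$. It also contains a permanent marker at $-N_p$. All modules start at time zero. When a cell is switched on in one copy, its other copy is switched off and loses its flags.

Assume that the events of Proposition 4 hold for all modules. This fails with probability at most $\sum_{p\ge2}2^{-p-k}\le2^{-k}$.

We first check that the modules do not interfere. The cells used by module $p-1$ lie in $[-N_p,N_p]$. Module $p$ cannot reach them before time
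$$3.6N_pB_p/\alpha>20N_{p-1}B_{p-1}/\alpha,$$
when module $p-1$ has finished. It then erases module $p-1$ from left to right. Erasure creates no wave, because a cell whose left neighbor is off does nothing, and erased cells stay off for the same reason. The erasure is complete before module $p+1$ arrives to reuse that copy. By induction, every module performs its sweeps as it would alone, and starts them after the previous module has finished.

Each sweep applies $G$ to the work registers, using arbitrary fixed values to the left of its window. For module $p$, with $N=N_p$, the window is $[-5N+p+2,4N]$. After $t\le N$ sweeps the work registers are correct on $[-5N+p+2+3t,4N]$, and hence on $[-N,4N]$.

The first marker that a sweep meets is at $-N$. From there on, it copies the new work value to the display if the sweep is late or the cell is not done. The last sweep then sets *done* on $[-N,4N]$. It also resets the work registers to the input throughout the window.

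Before module $p$ sweeps, the done cells are exactly those in $[-N/D,4N/D]$, and they have displayed steps $1,\dots,N/D$. (For the first module, no cell is done.) These cells now display steps $N/D+1,\dots,N$. The other cells of $[-N,4N]$ display steps $1,\dots,N$. Every cell therefore displays every step once, in order.

Step $t$ at cell $x$ has been displayed by the end of the first module with $N_p\ge\max(t,|x|)$. That module has $N_p=O(r)$ and $B_p=O(\log r+k)$, which gives the deadline. ∎

In particular, we may take as guest an intrinsically universal first-neighbor automaton [15], shifted and equipped with a flipping track. A single one-way ACA then simulates every one-dimensional CA on every configuration, given the background $b_k$.

## 6 Universality on Finite Configurations

The background of Theorem 9 is not ultimately periodic, whereas the definition of universality in [2] requires this. For finite inputs, each module can build its successor, and no background is needed.

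**Theorem 10 (Simulation on Finite Configurations).** *For every first-neighbor CA $A$ with a quiescent state, there is a one-way ACA with a quiescent state and the following property. Let $k\geq1$ and let $c$ be quiescent outside $[0,n)$. Start the host from a copy of $c$, preceded by a word of length $O(\log(n+k))$ that is computable from $n$ and $k$. For every $\alpha\in(0,1]$, with probability at least $1-2^{-k}$, it reproduces the orbit of $c$ under $\sigma^2\circ A$ with deadline*
$$T(x,t)=O\!\left(\frac{r(\log r+k)}{\alpha}\right),\qquad r=t+n+k.$$

*Proof.* The host has a guest track, a track for a Turing machine called the *controller*, and three copies of the module registers. Module $p$ uses copy $p\bmod3$. We allow a ticker to be *asleep*, in which case it does nothing.

Each sweep applies $\sigma^2\circ A$ to the guest track. It also performs one step of the controller and shifts the controller's tape one cell to the right. Both operations are right-moving rules with a quiescent state, and the sweep treats everything to the left of its window as quiescent.

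After $z$ sweeps in total, the guest is supported in $[z,n+3z)$. Square $i$ of the controller is then in cell $i+z$, and the controller uses only squares $i<0$. Neither track ever expands to the left in host coordinates.

Let $p_0$ be the least admissible $p$ with $D^p\ge n$ that exceeds a sufficiently large constant. The initial word consists of the header of module $p_0$, followed by a record of $(p_0,k)$ on the controller's tape. Since $k\le D^p$, a record of $(p,k)$ needs $O(p)$ squares. The following happens during module $p$.

1. The controller replaces its record by that of $(p+1,k)$. Immediately to its left it writes a picture of the header of module $p+1$, using special symbols. It then erases its scratch work and waits on the record. This takes $p^{O(1)}\le N_p/D$ steps.
2. The first late sweep removes the picture and installs it in copy $(p+1)\bmod3$, with the ticker asleep. All late sweeps follow the same rule, but the others find no picture.
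3. The last sweep wakes that ticker and returns the controller to its start state.

By Proposition 4(3), the new header is complete before its ticker wakes. The waking time is a stopping time, so Proposition 4 applies to the updates after it. As before, the total failure probability is at most $2^{-k}$. By parts 1 and 2 of that proposition, module $p$ finishes before module $p+1$ starts sweeping.

It remains to check that everything fits. Once a header is installed, all remaining data lies to the right of its gate, and stays there. During module $p$ we have $z\le1.1N_p$, so all data lies to the left of $n+3z\le5N_p$. The tap is at a position of at least $-O(p)$. The window therefore covers all the data, including the next header, and the sweeps compute the true orbit.

Module $p$ uses no cell beyond $11N_p$. The header of module $p+3$ begins at a position of at least $N_{p+2}/D-O(p)>12N_p$. Modules sharing a copy therefore never meet.

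Guest step $t$ is performed by a module with $N_p=O(r)$. That module has finished by time $\sum_{p_0\le i\le p}20N_iB_i/\alpha=O(r(\log r+k)/\alpha)$. ∎

**Corollary 11 (Universality).** *There is a one-way ACA with a set of halting states such that the following holds. From a Turing machine, an input and $k\ge1$, one can compute a finite configuration. For every $\alpha\in(0,1]$, with probability at least $1-2^{-k}$, a halting state appears in the run from this configuration if and only if the machine halts.*

*Proof.* Apply Theorem 10 to a first-neighbor CA that runs a universal Turing machine. The halting states are those whose guest track shows a halted head. ∎

The output can be recovered from the finite configuration at that moment by letting the sweeps under way run to their end.

## 7 Limits of One-Way Simulation

For fixed $k$ and $x$, the simulations above take time $O(t\log t/\alpha)$. We now show that no choice of rule or background does better. A single cell is already a bottleneck.

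**Theorem 12 (Logarithmic Slowdown).** *Fix $0<\alpha<1$ and put $\lambda=-\ln(1-\alpha)$. Consider any one-way ACA with $q$ states, any projection $\pi$, any initial configuration, a cell $x$ and a symbol $\#$. The probability that the projection of cell $x$ first equals $\#$ at exactly its $n$-th change, and does so by time*
$$T=\frac{n\ln n}{8q\lambda},$$
*is $O(n^{-1/8})$. The constant depends only on $q$ and $\alpha$.*

*Proof.* The idea is that a cell which changes quickly cannot tell, after a long sleep, how many changes it has made.

Condition on the evolution of all cells to the left of $x$, which is independent of the updates of $x$. The state of $x$ is then a time-inhomogeneous Markov chain. Make the states that project to $\#$ absorbing. It suffices to bound the probability that the projection changes exactly $n$ times by time $T$.

Divide this period into blocks of length $\ell=\lfloor\ln n/(2\lambda)\rfloor$, the last possibly shorter. For large $n$ there are at most $n/(2q)$ blocks. Call a block *heavy* if it contains more than $q$ changes. A total of $n$ changes requires at least $n/(2\ell)$ heavy blocks.

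Fix a block and its starting state, and let $\eta$ be the probability that it is heavy. Let $1\le i\le q+1$. With probability at least $\eta(1-\alpha)^\ell\ge\eta/\sqrt n$, the block contains an $i$-th change and no update of $x$ after it. So there is a state $s_i$ for which the outcome "exactly $i$ changes, final state $s_i$" has probability at least
$$\rho=\frac{\eta}{q\sqrt n}.$$
By the pigeonhole principle, $s_i=s_{i'}$ for some $i\ne i'$.

We may therefore generate the block's outcome as follows. With probability $2\rho$, declare it *ambiguous*, give it final state $s_i$, and choose between $i$ and $i'$ changes by a fair coin. Otherwise, draw the outcome from the remaining distribution. The coins affect neither the later states nor which blocks are ambiguous.

Put $M=\lceil n^{1/4}\rceil$. Conditioning on everything except the coins and applying Erdős's inequality, the probability of at least $M$ ambiguous blocks and exactly $n$ changes is at most $M^{-1/2}$.

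Given the past, a block is $q\sqrt n/2$ times as likely to be heavy as to be ambiguous. Hence the expected number of heavy blocks, counted up to and including the $M$-th ambiguous block or to the end, is at most $qM\sqrt n/2$. By Markov's inequality, the probability of fewer than $M$ ambiguous blocks and at least $n/(2\ell)$ heavy blocks is at most $qM\ell/\sqrt n$. Both bounds are $O(n^{-1/8})$. ∎

Take the right shift as guest, with an input consisting of $\#$ followed by $n$ alternating bits. The cell holding the last bit changes at each of the first $n$ steps, and the last of these changes is to $\#$. Any host that reproduces these orbits with probability at least $1/2$ therefore needs time $\Omega(n\log n/\lambda)$ for step $n$. Since $\lambda\le2\alpha$ for $\alpha\le1/2$, this matches Theorems 9 and 10 in the dependence on $\alpha$ as well.

Next we show that the error in Corollary 11 cannot be removed. The argument is the backward search that Abdulla and Jonsson [1] used for lossy channels.

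**Theorem 13 (Necessity of Error).** *Let $0<\alpha<1$. Given a one-way ACA, an ultimately periodic configuration and a set $H$ of states, it is decidable whether a state of $H$ appears with positive probability. In particular, any automaton as in Corollary 11 halts falsely with positive probability on some input.*

*Proof.* For $a\in S$ and $v,v'\in S^*$, write $v\to_av'$ if $v'=a_0\cdots a_r$, where $r\ge0$, $a_0=a$, and $a_i=f(v_{j_i},a_{i-1})$ for some positions $j_1\le\cdots\le j_r$ of $v$. Thus $v'$ is a possible sequence of states of a cell that starts in $a$ while its left neighbor runs through $v$.

A state of $H$ appears with positive probability exactly when there is a chain of these relations from the empty word to a word containing a letter of $H$, whose labels spell a factor of the initial configuration. In one direction, keep only the finitely many updates in the backward light cone of the appearance. In the other, interleave the updates prescribed by the chain. This constrains finitely many variables $U$, so it has positive probability.

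For a regular language $V$, the language
$$\mathrm{Pre}_a(V)=\{v:v\to_av'\text{ for some }v'\in V\}$$
is effectively regular and is closed under inserting letters. The factors of the initial configuration are the path labels of a finite graph, consisting of two cycles joined by a path.

Assign to each vertex $z$ the language $V_z=S^*HS^*$. In each round, for every edge from $z$ to $z'$ with label $a$, add $\mathrm{Pre}_a(V_{z'})$ to $V_z$. By Higman's lemma some round changes nothing, and this can be detected. The required chain exists exactly when one of the resulting languages contains the empty word.

Without false halts, this procedure would decide the halting problem through Corollary 11. ∎

Theorem 12 applies to hosts that display every change of the guest. It leaves room for hosts that lose some symbols and recover them by coding.

**Open question 1.** Can one-way $\alpha$-asynchronous automata achieve constant slowdown if only the final result has to be correct?

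Our modules also rely on cells keeping their states without error. Gács [7] removed that assumption for two-way asynchronous automata.

**Open question 2.** Can a one-way automaton with small $\alpha$ preserve information forever when each update is faulty with a small positive probability?

## A Appendix: Omitted Proofs

*Proof of Lemma 3.* We trace each firing back to updates of the ticker and show that few of these are wasted. In this proof, number the cells $1,2,\dots$ starting from the ticker. Call its updates *ticks*, and let them occur at times $\tau_1<\tau_2<\cdots$, with $\tau_0=0$.

*Slow intervals.* The update patterns in the rounds $(\tau_{a-1},\tau_a]$ are independent and identically distributed. By symmetry, any given cell other than the ticker is updated in a round with probability at least $1/2$.

An interval of ticks $(a,b]$ *conducts to depth $d$* if there are times $\tau_a<v_2<\cdots<v_d\le\tau_b$ such that cell $i$ is updated at time $v_i$. For length $\ell=b-a\ge2$, this fails with probability at most
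$$\Pr[\mathrm{Bin}(\ell,1/2)<d-1]\le\ell^{\,d-1}2^{-\ell}.\tag{7}$$
Call the interval *slow* if $\ell\ge D$ and it does not conduct to depth $\lfloor\log_D\ell\rfloor+1$. This has probability at most $2^{-\ell/2}$, independently for disjoint intervals.

Fix an interval $I$ of $L$ ticks. Suppose the slow intervals inside $I$ cover more than $\varepsilon L$ ticks. Then some disjoint subfamily of them has total length more than $\varepsilon L/2$. Summing over all disjoint families, the probability of this is at most
$$2^{-\varepsilon L/8}\Bigl(1+\sum_{\ell\ge D}2^{-\ell/4}\Bigr)^L=e^{-\Omega(L)},$$
provided $D$ is large enough.

Outside an event of probability $J^{O(1)}e^{-\Omega(B)}$, the following therefore hold for all $a\le2(J+1)B$.

- (i) For every $L\ge B$, the slow intervals inside $(a,a+L]$ cover at most $\varepsilon L$ ticks.
- (ii) The interval $(a,a+\lceil\varepsilon B\rceil]$ conducts to depth $m$.
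- (iii) For $0\le\ell\le2B$, we have $|\alpha(\tau_{a+\ell}-\tau_a)-\ell|\le\varepsilon B$.

Here (ii) follows from (7), and (iii) from Freedman's inequality.

*Lost firings.* Let $i<m$. An update of cell $i+1$ reads the batch of firings of cell $i$ that it has not read before. If the batch has odd size, call its last firing *delivered*. All other firings of the batch are *lost*, and we group them into consecutive pairs. Almost surely every clock cell fires infinitely often. Indeed, by induction, cell $i+1$ is infinitely often updated both at a firing time of cell $i$ and at the next step, which gives a batch of size one.

Assign to each firing of cell $i$ a *support* of $D^i$ ticks. For the ticker, it consists of the $D$ ticks just counted. For a later cell, it is the union of the supports of the $D$ delivered firings just counted. The last tick of the support is the firing's *origin*.

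The supports of the successive firings of one cell are disjoint and ordered. The supports of all lost firings are pairwise disjoint. A firing of cell $i$ with origin $a$ occurs at the end of the earliest chain of updates $\tau_a<v_2<\cdots<v_i$.

Consider a lost pair of cell $i$, with origins $a<b$. The support of its second firing lies in $(a,b]$, so $b-a\ge D^i$. Cell $i+1$ is not updated after the first firing up to and including the time of the second, which is at least $\tau_b$. Thus $(a,b]$ does not conduct to depth $i+1$, and it is slow.

*Firings of the tap.* Let $o_j$ be the origin of the tap's $j$-th firing, with $o_0=0$. Of the $L=o_j-o_{j-1}$ ticks in $(o_{j-1},o_j]$, exactly $B$ support this firing. The others support lost firings.

Each $o_j$ with $j\geq1$ is the origin of a delivered firing of every cell $i<m$, so no lost pair straddles it. Hence at least half of the $L-B$ lost ticks lie in slow intervals contained in $(o_{j-1},o_j]$. By (i) and induction on $j$, we get $L-B\le2\varepsilon L$, and so
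$$B\le o_j-o_{j-1}\le1.03B.$$
By (ii), $\tau_{o_j}\le u_j\le\tau_{o_j+\lceil\varepsilon B\rceil}$. Property (iii) now gives $0.9B\le\alpha(u_j-u_{j-1})\le1.1B$. ∎

*Proof of Lemma 7.* The operator $P^r$ is convolution with $b_r(i)=2^{-r}\binom ri$. These numbers lie in $[0,1]$, so the entries of $\nabla b_r$ have absolute value at most $1$. The sequence $b_r$ is unimodal and satisfies $\|b_r\|_\infty\le(r+1)^{-1/2}$. Hence $\|\nabla b_r\|_1\le2(r+1)^{-1/2}$.

Write $b_r=b_{r'}*b_{r''}$, with $r'=\lfloor r/2\rfloor$ and $r''=\lceil r/2\rceil$. Then
$$\|\nabla b_r\|_\infty\le\|\nabla b_{r'}\|_1\|b_{r''}\|_\infty\le\frac4{r+1},\qquad \|\nabla^2b_r\|_1\le\|\nabla b_{r'}\|_1\|\nabla b_{r''}\|_1\le\frac8{r+1}.$$
Finally,
$$\sum_{r\ge0}\|\nabla b_r\|_2^2\le\sum_{r\ge0}\|\nabla b_r\|_1\|\nabla b_r\|_\infty\le8\sum_{r\ge0}(r+1)^{-3/2}<21.\qquad∎$$
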